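\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Independent electrons under arbitrary driving:
Landauer-B\"uttiker formula and strict positivity of the entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landauer-B\"uttiker formula is proved for systems whose trace class coupling and bias depend on time. The driving may be quasi-periodic, random, adiabatic or irregular. It enters the mean currents only through the stationary ensemble which describes its statistics. For every such ensemble the M{\o}ller operators exist almost surely and the scattering operator is unitary. Nothing is assumed about the spectra of the reservoirs. Whatever the driving, the entropy production is strictly positive if two reservoirs with different temperatures scatter into each other, and all the cases in which it vanishes are determined. The trace class condition cannot be replaced by a larger Schatten class, nor by the resolvent condition which suffices for static couplings.
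\end{abstract}

\section{Introduction}

The Landauer-B\"uttiker formula \cite{BILP} computes the currents between electron reservoirs from the scattering data of the device which joins them. In non-equilibrium statistical mechanics the currents have a definition of their own, so the formula has to be proved. For independent electrons one starts from a one particle space and a decoupled hamiltonian
\begin{equation}\label{H0}
\cH=\cH_{\cS}\oplus\cH_1\oplus\dots\oplus\cH_N,\qquad
H_0=H_{\cS}\oplus H_1\oplus\dots\oplus H_N ,
\end{equation}
where $\cS$ labels the sample and $1,\dots,N$ the reservoirs. The $j$th reservoir is prepared with a distribution $f_j$, which gives the density operator $F_0=0\oplus f_1(H_1)\oplus\dots\oplus f_N(H_N)$. Let $V$ be the coupling, $\Pi_k$ the projection onto $\cH_k$, $\Omega_+$ the incoming M{\o}ller operator and $S=1-2\pi iT$ the scattering operator. The formula says that the steady particle current out of the $k$th reservoir is
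\begin{equation}\label{static}
-i\Tr\big(\Omega_+F_0\Omega_+^*[V,\Pi_k]\big)
=2\pi\sum_{j=1}^N\int\big(f_k(E)-f_j(E)\big)\Tr|T_{kj}(E)|^2\,dE .
\end{equation}
Nenciu \cite{N} derived (\ref{static}) for reservoirs of any geometry and a finite rank $V$ with smooth form factors. He deduced, without time reversal symmetry, that the entropy production is strictly positive when two reservoirs in different equilibrium states scatter into each other.

For static couplings the theory is by now very general. Aschbacher, Jak\v{s}i\'c, Pautrat and Pillet \cite{AJPP} treat semibounded hamiltonians for which powers of the resolvents differ by a trace class operator, with no singular continuous spectrum for the coupled system. Cornean, Neidhardt, Wilhelm and Zagrebnov \cite{CNWZ} treat self-adjoint pairs with trace class resolvent difference, and unitary pairs with trace class difference. A geometric approach is developed in \cite{BSP}.

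The results known to us for time dependent hamiltonians concern three special regimes. The first is a coupling or a bias which becomes constant after being switched on \cite{CNZ,CGZ}. The second is periodic driving. Here the formula is due to Moskalets and B\"uttiker \cite{MB}, and its steady state version is within reach of \cite{CNWZ}, applied to the propagators over one period. The entropy production of periodically driven systems is studied in \cite{ASF,Br}. The third regime is slow driving, as in quantum pumps \cite{AEGSS}, or in the adiabatic switching of a bias starting from the equilibrium of the coupled system. The latter problem is singled out in \cite{N} as being understood only in linear response. It has since been solved under assumptions on the bound states \cite{CDP,CJN}.

Our aim is to remove the restrictions on the time dependence. We consider
\begin{equation}\label{Ht}
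H(t)=H_0+\sum_{j=1}^Nv_j(t)\Pi_j+V(t),
\end{equation}
with arbitrary self-adjoint $H_j$, real $v_j(t)$ and trace class $V(t)$. The main result, Theorem \ref{main}, is that (\ref{static}) persists in the form
\begin{equation}\label{driven}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\cI_k(t)\,dt
=\sum_{j=1}^N\iint\big(f_k(E')-f_j(E)\big)\,dM_{kj}(E',E).
\end{equation}
The measure $M_{kj}$ is the rate of scattering from the energy $E$ in the $j$th reservoir to the energy $E'$ in the $k$th one. It is defined by the scattering operator, averaged over the statistics of the driving. If the driving has no statistics the limit need not exist. Even then, for every measurable driving with relatively compact range, each limit point is of the form (\ref{driven}).

The existence of the scattering operator is part of the problem. We prove a Kato-Rosenblum theorem for all stationary random trace class couplings (Proposition \ref{scat}). Earlier results of this type concern periodic perturbations \cite{Sch,Ya,Ho} and Markovian short range potentials \cite{Pi}; see also \cite{LSSW} for a version in semifinite von Neumann algebras.

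Without periodicity there is no conserved quasi-energy, and for a general trace class coupling Cook's method does not apply. We use a counting argument instead. During a time interval of length $L$ the coupling acts, up to an error $o(L)$ in trace norm, only on the wave packets which reach the sample in that interval. Different intervals therefore contribute additively to the transport. Labelling wave packets by their arrival time is a familiar device \cite{ML}. The covering argument by which we discard the singular spectrum comes from the theory of diagonalization modulo the trace class \cite{CP,Vo}.

Section 2 describes the model and develops its scattering theory. Section 3 proves the Landauer-B\"uttiker formula. Section 4 contains its consequences for the various kinds of driving, two counterexamples, and the strict positivity of the entropy production. Only time averaged currents are considered, since bound states can make the instantaneous ones oscillate forever. Continuum models decoupled by Dirichlet walls, whose coupling is not of trace class, are not covered.

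\section{The driven model and its scattering theory}

In (\ref{H0}) the spaces are separable, $\dim\cH_{\cS}<\infty$, and the $H_j$ are arbitrary self-adjoint operators. A sample with infinitely many states can be listed among the reservoirs. Functions of $H_j$ are extended by zero to $\cH$. We write $P_{ac}$ and $P_s=1-P_{ac}$ for the absolutely continuous and singular projections of $H_0$, $\cB_1$ for the trace class, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

A \emph{protocol} is a pair $\xi=(V,v)$, where $V\in L^1_{loc}(\R;\cB_1)$ has self-adjoint values and $v\in L^1_{loc}(\R;\R^N)$. With the $L^1_{loc}$ topology the protocols form a Polish space $\cX$, on which the shifts $\theta_a\xi=\xi(\cdot+a)$ act. Put
\[
\varphi_j(t)=\int_0^tv_j,\qquad
U_0(t)=e^{-itH_0-i\sum_j\varphi_j(t)\Pi_j},\qquad W(t)=U_0(t)^*V(t)U_0(t),
\]
and let $Y(t,s)$ be the unitary solution of $i\partial_tY=W(t)Y$, $Y(s,s)=1$. The propagator of (\ref{Ht}) is $U(t,s)=U_0(t)Y(t,s)U_0(s)^*$. By Duhamel's formula
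\[
Z_L=Y(L,0)-1
\]
is of trace class and depends continuously on $\xi$ in trace norm. Moreover, for every bounded $A$,
\begin{equation}\label{duh}
\max\big(\|AZ_L\|_1,\|AZ_L^*\|_1\big)\le\int_0^L\|AW(t)\|_1\,dt .
\end{equation}
A shift of the protocol acts by
\begin{equation}\label{cov}
Y(t,s)(\theta_a\xi)=U_0(a)\,Y(t+a,s+a)\,U_0(a)^*,
\end{equation}
where the right hand side refers to $\xi$.

An \emph{ensemble} is a shift invariant Borel probability measure $\PP$ on $\cX$, with expectation $\E$, such that $\E\int_0^1\|V(t)\|_1dt<\infty$. Ergodicity is not required. We denote by $\nu$ the distribution of $V$ at one time, so that the image of $dt\otimes\PP$ under $(t,\xi)\mapsto(t,V(t))$ is $dt\otimes\nu$.

\begin{proposition}\label{scat}
Let $\PP$ be an ensemble. For almost every protocol the M{\o}ller operators
\[
\Omega_\pm=\operatorname*{s-lim}_{t\to\mp\infty}U(0,t)U_0(t)P_{ac}
=\operatorname*{s-lim}_{t\to\mp\infty}Y(0,t)P_{ac}
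\]
exist and have the same range. Hence $S=\Omega_-^*\Omega_+$ is unitary on $P_{ac}\cH$.
\end{proposition}

Adding an uncoupled absolutely continuous part to a reservoir affects neither this statement nor the currents. We may therefore assume that
\[
P_{ac}\cH_j=L^2(\R,dx;\ell^2),\qquad(e^{-itH_j}\psi)(x)=\psi(x+t).
\]
For an interval $I$ let $\chi_I$ be multiplication by $1_I(x)$ on $P_{ac}\cH$ and zero on $P_s\cH$. It selects the wave packets which arrive during $I$, and
\begin{equation}\label{win}
U_0(a)^*\chi_IU_0(a)=\chi_{I+a}.
\end{equation}
The proof of Proposition \ref{scat} needs two estimates. The first says that $Z_L$ is concentrated on the range of $\chi_{[0,L]}$.

\begin{lemma}\label{loc}
Let $B$ be bounded and commute with $H_0$ and the $\Pi_j$. Then, as $L\to\infty$,
\[
\E\|(1-\chi_{[0,L]})BZ_L\|_1+\E\|(1-\chi_{[0,L]})BZ_L^*\|_1=o(L).
\]
\end{lemma}

\begin{proof}
We first construct projections $G_L\le P_s$ such that
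\begin{equation}\label{GL}
\operatorname{rank}G_L=o(L),\qquad
\sup_{|t|\le L}\|(P_s-G_L)e^{itH_0}A\|_1\to0\quad\text{for all }A\in\cB_1 .
\end{equation}
Let $b_1,b_2,\dots$ be dense in the unit ball of $P_s\cH$, and fix $r$. There is a compact Lebesgue null set $\Gamma$ with $\|b_l-1_\Gamma(H_0)b_l\|\le1/r$ for $l\le r$. Cut $\R$ into intervals $\Delta$ of length $1/(rL)$. As $L\to\infty$ the total length of those which meet $\Gamma$ tends to zero, so their number is $o(L)$. For $l\le r$ and $|t|\le L$ the vector $e^{itH_0}b_l$ is within $2/r$ of the span of the vectors $1_{\Delta\cap\Gamma}(H_0)b_{l'}$, $l'\le r$. Let $G_L$ project onto this span, with $r=r(L)\to\infty$ sufficiently slowly. Then (\ref{GL}) holds for $A$ of rank one, and by density for all $A\in\cB_1$.

Now write $1-\chi_{[0,L]}=G_L+(P_s-G_L)+(P_{ac}-\chi_{[0,L]})$. In either expectation the first term contributes at most $2\|B\|\operatorname{rank}G_L$. By (\ref{duh}) and (\ref{win}) the other two contribute at most
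\[
\int d\nu(V)\int_0^L\Big(\sum_{j=\cS,1,\dots,N}\|(P_s-G_L)e^{itH_0}\Pi_jBV\|_1
+\|(P_{ac}-\chi_{[-t,L-t]})BV\|_1\Big)dt .
\]
The inner integral is at most $(N+2)L\|B\|\|V\|_1$. For each $V$ it is $o(L)$, by (\ref{GL}) and because $\chi_{[-R,R]}\to P_{ac}$ strongly. Dominated convergence ends the proof.
\end{proof}

The second estimate says that a wave packet moves almost freely long before and long after its arrival. For an integer $R\ge0$ put
\[
P_R=P_s+\chi_{[-R,R]},\qquad\varepsilon_R=\int\|V-P_RVP_R\|_1\,d\nu(V).
\]
By dominated convergence, $\varepsilon_R\to0$ as $R\to\infty$.

\begin{lemma}\label{max}
One has
\[
\E\sup_{t,t'\le-R}\|(Y(t,t')-1)\chi_{[0,1]}\|_2^2\le8\varepsilon_R ,
\]
and the same bound holds for the supremum over $t,t'\ge R+1$.
\end{lemma}

\begin{proof}
Write $\chi_i=\chi_{[i,i+1]}$ and fix a large integer $\tau$. Let $W'$ and $Y'$ correspond to the protocol $(P_RVP_R,v)$. By (\ref{win}), $W'(t)\chi_i=0$ if $t\le i-R$ or $t\ge i+R+1$.

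The operator $C(t)=Y(0,t)Y'(t,0)$ is unitary, $C(0)=1$, and $\|\dot C\|_1=\|W-W'\|_1$. For $t\in[0,i-R]$ we have $Y'(t,0)\chi_i=\chi_i$, hence $Y(0,t)\chi_i=C(t)\chi_i$. So for $t,t'$ in this interval
\[
\|(Y(t,t')-1)\chi_i\|_2=\|(C(t')-C(t))\chi_i\|_2 .
\]
By unitarity, for $0\le t\le\tau$,
\[
\|(C(t)-1)\chi_i\|_2^2=-2\operatorname{Re}\Tr\chi_i(C(t)-1)\chi_i
\le2\int_0^\tau\|\chi_i\dot C(s)\chi_i\|_1\,ds .
\]
Since $\sum_i\|\chi_iA\chi_i\|_1\le\|A\|_1$, it follows that
\[
\sum_{i=R}^{\tau}\ \sup_{t,t'\in[0,i-R]}\|(Y(t,t')-1)\chi_i\|_2^2\le8\int_0^\tau\|W-W'\|_1\,dt .
\]
The expectation of the right hand side is $8\tau\varepsilon_R$. Fix an integer $m>R$. By (\ref{cov}), (\ref{win}) and stationarity, each term with $i\ge m$ has expectation at least
\[
\E\sup_{t,t'\in[-m,-R]}\|(Y(t,t')-1)\chi_0\|_2^2 .
\]
Divide by $\tau$, let $\tau\to\infty$, and then $m\to\infty$. This gives the first bound. For the second, repeat the argument with $C(t)=Y(\tau,t)Y'(t,\tau)$ and the intervals $[i+R+1,\tau]$.
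\end{proof}

\begin{proof}[Proof of Proposition \ref{scat}]
The suprema in Lemma \ref{max} decrease with $R$, so they tend to zero almost surely. Thus $Y(0,t)\chi_{[0,1]}$ converges as $t\to\pm\infty$. By (\ref{cov}) and stationarity the same holds for every $\chi_{[i,i+1]}$. Hence $\Omega_\pm$ exist on a shift invariant set of full measure, they are isometric on $P_{ac}\cH$, and
\begin{equation}\label{covO}
\Omega_\pm(\theta_a\xi)=U(a,0)\,\Omega_\pm(\xi)\,U_0(a)^* .
\end{equation}

For random operators depending on an integer $n$, write $A\simeq A'$ if $\E\|A-A'\|_2^2=o(n)$. This relation is preserved under multiplication by contractions. Let $\chi=\chi_{[0,n]}$. For $0\le i<n$, Lemma \ref{max} applied to $\theta_i\xi$ gives
\[
\E\|(\Omega_+-1)\chi_{[i,i+1]}\|_2^2\le8\varepsilon_i,\qquad
\E\|(\Omega_--Y(0,n))\chi_{[i,i+1]}\|_2^2\le8\varepsilon_{n-1-i}.
\]
Summing over $i$ we obtain
\begin{equation}\label{Oapp}
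\Omega_+\chi\simeq\chi,\qquad\Omega_-\chi\simeq Y(0,n)\chi .
\end{equation}
Lemma \ref{loc} and the inequality $\|A\|_2^2\le\|A\|\|A\|_1$ give $Z_n\simeq\chi Z_n\simeq Z_n\chi$. Therefore
\begin{align*}
\Omega_+\chi&\simeq Y(0,n)Y(n,0)\chi\simeq Y(0,n)\chi Y(n,0)\chi\simeq\Omega_-\chi Y(n,0)\chi,\\
\Omega_-\chi&\simeq Y(0,n)\chi\simeq\chi Y(0,n)\chi\simeq\Omega_+\chi Y(0,n)\chi .
\end{align*}
By the first line, $A=(1-\Omega_-\Omega_-^*)\Omega_+$ satisfies $A\chi\simeq0$. On the other hand, by (\ref{covO}), $\E\|A\chi_{[i,i+1]}\|_2^2$ does not depend on $i\in\mathbb Z$. So it vanishes, and $\operatorname{Ran}\Omega_+\subset\operatorname{Ran}\Omega_-$ almost surely. The second line gives the opposite inclusion in the same way.
\end{proof}

Define $T$ by $S=P_{ac}-2\pi iT$, and put $T_{kj}=\Pi_kT\Pi_j$. Multiplying the first of the two lines above by $\Omega_-^*$ we find
\begin{equation}\label{TZ}
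-2\pi i\,T\chi_{[0,n]}\simeq Z_n .
\end{equation}
By (\ref{covO}),
\begin{equation}\label{covT}
T_{kj}(\theta_a\xi)=e^{-i(\varphi_k(a)-\varphi_j(a))}\,e^{-iaH_k}\,T_{kj}(\xi)\,e^{iaH_j}.
\end{equation}
In general $T_{kj}$ does not conserve the energy. However, for a bounded Borel function $g\ge0$, (\ref{covT}) shows that the average
\[
K_{kj}^g=\E\big[T_{kj}^*\,g(H_k)\,T_{kj}\big]
\]
commutes with $H_j$. So it has fibres $K^g_{kj}(E)\ge0$ in the spectral representation of $H_j$ on $P_{ac}\cH_j$. The \emph{transmission measures} are defined on Borel rectangles by
\begin{equation}\label{M}
M_{kj}(\Delta'\times\Delta)=2\pi\int_\Delta\Tr K_{kj}^{1_{\Delta'}}(E)\,dE .
\end{equation}

\begin{lemma}\label{meas}
Formula (\ref{M}) defines finite positive measures on $\R^2$. For bounded Borel functions $f$ and $g$,
\begin{equation}\label{limM}
\lim_{n\to\infty}\frac1n\E\Tr\big(f(H_j)Z_n^*g(H_k)Z_n\big)=\iint g(E')f(E)\,dM_{kj}(E',E),
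\end{equation}
and
\begin{equation}\label{sum}
\sum_{k=1}^N\iint f(E)\,dM_{kj}(E',E)=\sum_{k=1}^N\iint f(E')\,dM_{jk}(E',E).
\end{equation}
\end{lemma}

\begin{proof}
We may take $f,g\ge0$. In the energy representation $\chi_{[0,n]}$ is the convolution with a function whose squared modulus is $n\kappa_n/2\pi$. Here $\kappa_n(E)=2\sin^2(nE/2)/(\pi nE^2)$ is the Fej\'er kernel. Computing a Hilbert-Schmidt norm from its integral kernel, we get
\[
\frac{4\pi^2}{n}\,\E\|g(H_k)^{1/2}\,T\chi_{[0,n]}\,f(H_j)^{1/2}\|_2^2
=2\pi\int(\kappa_n*f)(E)\Tr K^g_{kj}(E)\,dE .
\]
By (\ref{TZ}) and $\E\|Z_n\|_2^2\le2\E\|Z_n\|_1=O(n)$, the left hand side is bounded for large $n$. Taking $f=1$ we see that $\Tr K^g_{kj}\in L^1(\R)$. Thus (\ref{M}) is finite, positive, and countably additive in each of $\Delta'$ and $\Delta$. Such a set function extends to a measure on $\R^2$ \cite[Chapter 2]{BCR}. The Fej\'er means of $\Tr K^g_{kj}$ converge in $L^1$, so the right hand side tends to $\iint gf\,dM_{kj}$. Together with (\ref{TZ}) this proves (\ref{limM}).

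Since $1+Z_n$ is unitary, $Z_n^*Z_n=Z_nZ_n^*$. Hence
\[
\Tr\big(f(H_j)Z_n^*Z_n\big)=\Tr\big(Z_n^*f(H_j)Z_n\big).
\]
Insert $1=\Pi_{\cS}+\sum_k\Pi_k$ on both sides. The terms with $\Pi_{\cS}$ are bounded in $n$, and (\ref{limM}) gives (\ref{sum}).
\end{proof}

\section{Landauer-B\"uttiker formula}

Let $f_j:\R\to[0,1]$ be Borel functions and $F_0=\sum_jf_j(H_j)$. A state with one particle density operator $F$, $0\le F\le1$, evolves into one with density operator $F(t)=U(t,0)FU(0,t)$. For a real function $g$ and $q=g(H_k)$, the rate at which the $k$th reservoir loses the quantity $q$ is
\[
\cI_k^g(t)=-i\Tr\big(F(t)[V(t),q]\big).
\]
For $g=1$, that is $q=\Pi_k$, this is the particle current $\cI_k$; the charge current is $-e\cI_k$. For $g(E)=E$ it is the energy current $\Phi_k$. In statements about $\Phi_k$ we assume that $(1+|H_0|)V(t)\in\cB_1$, and we read $\|(1+|H_0|)V\|_1$ for $\|V\|_1$ in the definitions of protocols, of ensembles and of sampling below. This is no restriction if $H_0$ is bounded.

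We say that protocols $\xi_n$, run for times $\tau_n\to\infty$, \emph{sample} the ensemble $\PP$ if
\begin{equation}\label{samp}
\lim_{n\to\infty}\frac1{\tau_n}\int_0^{\tau_n}G(\theta_t\xi_n)\,dt=\E G
\end{equation}
for every continuous function $G$ on $\cX$ such that $|G(\xi)|\le c\,(1+\int_{-c}^c\|V(t)\|_1dt)$ for some $c$. The main case is that of a single protocol, $\xi_n=\xi$. The M{\o}ller operators of the $\xi_n$ themselves are not assumed to exist.

\begin{theorem}\label{main}
Let $\PP$ be an ensemble with transmission measures $M_{kj}$, and let $g$ be a bounded real Borel function or $g(E)=E$. Then the integrals in
\begin{equation}\label{LB}
\cL_k(g)=\sum_{j=1}^N\iint g(E')\big(f_k(E')-f_j(E)\big)\,dM_{kj}(E',E)
\end{equation}
converge absolutely, and the following holds.

\emph{(a)} In the steady state $F=F_+:=\Omega_+F_0\Omega_+^*$,
\[
\E\int_0^1\cI_k^g(t)\,dt=\cL_k(g).
\]

\emph{(b)} If $F-F_0$ is compact and $(\xi_n,\tau_n)$ sample $\PP$, then the currents produced by $\xi_n$ satisfy
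\[
\lim_{n\to\infty}\frac1{\tau_n}\int_0^{\tau_n}\cI_k^g(t)\,dt=\cL_k(g).
\]
\end{theorem}

Part (b) applies to the decoupled state, with any filling of the sample. It also applies to a coupled equilibrium state $F=f(H_0+V_0)$, with $V_0\in\cB_1$ and $f_j=f$ a Fermi-Dirac function. Indeed $f'$ has an integrable Fourier transform, so $F-f(H_0)\in\cB_1$ by Duhamel's formula.

Suppose first that $|g|\le1$. For a unitary $Y$ put
\[
J(Y)=q-Y^*qY=Y^*[Y,q].
\]
Then $\|J(Y)\|\le2$ and $\|J(Y)-J(Y')\|_1\le2\|Y-Y'\|_1$. Since $q$ commutes with $U_0$,
\begin{equation}\label{int}
\int_0^\tau\cI_k^g(t)\,dt=\Tr\big(FJ(Y(\tau,0))\big).
\end{equation}
The following lemma expresses the additivity of the transport.

\begin{lemma}\label{add}
Let $Y_1,\dots,Y_r$ be unitary with $Y_i-1\in\cB_1$, and let $\chi_1,\dots,\chi_r$ be mutually orthogonal projections. Put
\[
\delta_i=\|(Y_i-1)-\chi_i(Y_i-1)\chi_i\|_1,\qquad
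\delta_i'=\|[Y_i,q]-\chi_i[Y_i,q]\chi_i\|_1 .
\]
Then
\[
\Big\|J(Y_r\cdots Y_1)-\sum_iJ(Y_i)\Big\|_1\le8\sum_i(\delta_i+\delta_i').
\]
\end{lemma}

\begin{proof}
Let $Y=Y_r\cdots Y_1$, $\delta=\sum\delta_i$ and $\delta'=\sum\delta'_i$. The operators $\tilde Y_i=1-\chi_i+\chi_iY_i\chi_i$ are contractions, $\|Y_i-\tilde Y_i\|_1=\delta_i$, and their product is $\tilde Y=1+\sum_i(\tilde Y_i-1)$. By telescoping,
\[
\|Y-\tilde Y\|_1\le\delta,\qquad\Big\|Y-1-\sum_i(Y_i-1)\Big\|_1\le2\delta .
\]
Let $A_i=\chi_i[Y_i,q]\chi_i$. Then $\|\sum A_i\|\le2$ and $\|[Y,q]-\sum A_i\|_1\le4\delta+\delta'$. Now replace $J(Y)=Y^*[Y,q]$ successively by
\[
Y^*\sum_iA_i,\qquad\tilde Y^*\sum_iA_i=\sum_i\tilde Y_i^*A_i,\qquad\sum_iY_i^*A_i,\qquad\sum_iY_i^*[Y_i,q].
\]
The errors in trace norm are at most $4\delta+\delta'$, $2\delta$, $2\delta$ and $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
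For an integer $L$ put $Q_L(\xi)=\Tr(F_0J(Y(L,0)))$. Let $d_L(\xi)$ be the quantity $\delta_i+\delta_i'$ of Lemma \ref{add} for the unitary $Y(L,0)$ and the projection $\chi_{[0,L]}$. Both functions are continuous on $\cX$ and bounded by $6\int_0^L\|V\|_1dt$. For any trace class $A$ and any projection $\chi$,
\[
\|A-\chi A\chi\|_1\le\|(1-\chi)A\|_1+\|(1-\chi)A^*\|_1 .
\]
So Lemma \ref{loc}, with $B=1$ and $B=q$, gives
\begin{equation}\label{dL}
\E d_L=o(L).
\end{equation}
Next, $F_0$ commutes with $q$, and $Z_L+Z_L^*=-Z_LZ_L^*$. Hence
\[
Q_L=\Tr\big(Z_L^*F_0qZ_L\big)-\Tr\big(F_0Z_L^*qZ_L\big).
\]
Here $F_0q=(f_kg)(H_k)$. Insert $1=\Pi_{\cS}+\sum_j\Pi_j$ in the first trace and use (\ref{limM}). The result is
\begin{equation}\label{QL}
\lim_{L\to\infty}\E Q_L/L=\cL_k(g).
\end{equation}

\emph{Proof of (b).} Fix $L$, a protocol $\xi$ and $\tau>L$. For $a\in[0,L)$ consider the intervals $[t,t+L]$ with $t\in(a+L\mathbb Z)\cap[0,\tau)$. The ordered product of their propagators $Y(t+L,t)$ differs from $Y(\tau,0)$, in trace norm, by at most
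\[
\rho=\int_0^L\|V\|_1dt+\int_\tau^{\tau+L}\|V\|_1dt .
\]
Apply Lemma \ref{add} to these propagators and the projections $\chi_{[t,t+L]}$. By (\ref{cov}) and (\ref{win}), the interval starting at $t$ contributes $Q_L(\theta_t\xi)$ to the trace against $F_0$ and $d_L(\theta_t\xi)$ to the error. Averaging over $a$,
\begin{equation}\label{block}
\Big|\Tr\big(F_0J(Y(\tau,0))\big)-\frac1L\int_0^\tau Q_L(\theta_t\xi)\,dt\Big|
\le\frac8L\int_0^\tau d_L(\theta_t\xi)\,dt+2\rho .
\end{equation}

Now take $(\xi,\tau)=(\xi_n,\tau_n)$, and put $w(\xi)=\int_{-L}^{2L}\|V\|_1dt$. For every $\Lambda>0$, each of the two integrals in $\rho$ is at most $\Lambda+L^{-1}\int_0^{\tau_n}(w-\Lambda)_+(\theta_t\xi_n)\,dt$. By (\ref{samp}), $\limsup\rho/\tau_n\le2\E(w-\Lambda)_+/L$, and so $\rho=o(\tau_n)$. Then (\ref{samp}) and (\ref{block}) give
\[
\limsup_{n\to\infty}\Big|\frac1{\tau_n}\Tr\big(F_0J(Y(\tau_n,0))\big)-\frac{\E Q_L}L\Big|\le\frac{8\,\E d_L}{L}.
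\]
Letting $L\to\infty$ and using (\ref{dL}) and (\ref{QL}), we obtain (b) for $F=F_0$.

The operator $J(Y(\tau_n,0))$ has norm at most $2$. Its trace norm is $O(\tau_n)$, by (\ref{samp}) with $G=w$. A compact operator is the sum of a finite rank operator and one of arbitrarily small norm. Hence $F-F_0$ contributes $o(\tau_n)$ to (\ref{int}).

\emph{Proof of (a).} By (\ref{covO}), $U(t,0)F_+(\xi)U(0,t)=F_+(\theta_t\xi)$. So for every integer $n\ge1$,
\[
\E\int_0^1\cI_k^g(t)\,dt=\frac1n\E\Tr(F_+J_n),\qquad J_n:=J(Y(n,0))=-qZ_n-Z_n^*qY(n,0).
\]
Let $\chi=\chi_{[0,n]}$. Since $J_n$ is self-adjoint, Lemma \ref{loc} gives $\E\|J_n-\chi J_n\chi\|_1=o(n)$. From (\ref{Oapp}) we get $\Omega_+^*\chi\simeq\Omega_+^*\Omega_+\chi=\chi$, hence $\chi F_+\chi\simeq\chi F_0\chi$. As $\E\|J_n\|_2^2=O(n)$, the Schwarz inequality yields $\E\Tr((F_+-F_0)J_n)=o(n)$. Now use (\ref{QL}).

\emph{The energy current.} By (\ref{duh}),
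\[
\Tr\big(Z_n^*\min(|H_0|,\Lambda)Z_n\big)\le2\int_0^n\|H_0V(t)\|_1dt .
\]
By (\ref{limM}) and monotone convergence, $|E'|$ is integrable for every $M_{kj}$. Replace $g(E)=E$ by $E\,1_{[-\Lambda,\Lambda]}(E)$. The current changes by at most $2\|1_{\{|H_0|>\Lambda\}}H_0V(t)\|_1$. Both the expectation of this error in (a) and the upper limit of its time average in (b) are bounded by a constant times
\[
\int\|1_{\{|H_0|>\Lambda\}}H_0V\|_1\,d\nu(V),
\]
which tends to zero as $\Lambda\to\infty$. The claim thus follows from the case of bounded $g$.
\end{proof}

\section{Consequences and strict positivity of the entropy production}

We first spell out the theorem for the various kinds of driving and test its hypotheses.

\medskip
i. \emph{Constant and periodic protocols.} Let $v=0$. A constant protocol samples a point mass. By (\ref{covT}), $T$ then commutes with $H_0$, and
\[
dM_{kj}(E',E)=2\pi\Tr|T_{kj}(E)|^2\,\delta(E'-E)\,dE'dE .
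\]
So part (a) is (\ref{static}), for any $V\in\cB_1$. A protocol of period $2\pi/\omega$ samples the uniform measure on its orbit. Then $T$ commutes with $e^{2\pi iH_0/\omega}$, the measure $M_{kj}$ is carried by the lines $E'-E\in\omega\mathbb Z$, and (\ref{LB}) is the Floquet formula of \cite{MB}.

\medskip
ii. \emph{Almost periodic and random protocols.} A continuous almost periodic protocol samples the Haar measure of its hull, by unique ergodicity. If $\PP$ is any ergodic ensemble, then $\PP$-almost every protocol samples $\PP$. Indeed, Birkhoff's theorem and the separability of $\cX$ give weak convergence of the empirical measures. They also give (\ref{samp}) for the functions $\int_{-c}^c\|V\|_1dt$, $c\in\mathbb N$, and this supplies the required uniform integrability. So (\ref{driven}) holds for almost every realization of any stationary ergodic noise with a finite first moment, with a non-random right hand side.

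\medskip
iii. \emph{Irregular protocols.} The existence of statistics is needed only to make the limit unique.

\begin{corollary}\label{any}
Let $\xi$ be any measurable protocol with values in a compact subset of $\cB_1\times\R^N$, and let $F-F_0$ be compact. Every sequence $\tau_n\to\infty$ has a subsequence along which, for all $k$ and all bounded $g$, the mean currents converge to (\ref{LB}) for one and the same ensemble. This ensemble is a weak limit of the empirical measures of $\xi$, for the topology of locally uniform convergence of the primitives $t\mapsto\int_0^t\xi$.
\end{corollary}

\begin{proof}
The closed convex hull $\cC$ of the range of $\xi$ is compact. Give the set $\cX_{\cC}$ of $\cC$-valued protocols the topology just described. It is metrizable, and it is compact by the Arzel\`a-Ascoli theorem and the Radon-Nikodym property of $\cB_1$. The shifts act continuously. The topology is weaker than the Polish one induced by $\cX$, so the Borel sets are the same.

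Moreover $Z_L$ is continuous on $\cX_{\cC}$. Indeed, as $h=L/m\to0$, the ordered product of the continuous factors
\[
1-iU_0(lh)^*\Big(\int_{lh}^{(l+1)h}V(t)\,dt\Big)U_0(lh),\qquad0\le l<m,
\]
approaches $Y(L,0)$ in trace norm, uniformly on $\cX_{\cC}$. This is because conjugation by $U_0(t)$ is continuous in $t$ uniformly on compact subsets of $\cB_1$.

Along a subsequence the empirical measures converge to a shift invariant measure on $\cX_{\cC}$. Then (\ref{samp}) holds for $Q_L$ and $d_L$. Since $\|V(t)\|_1$ is bounded, nothing else is needed in the proof of Theorem \ref{main}(b).
\end{proof}

\medskip
iv. \emph{Adiabatic switching.} Here we allow a bias in temperature as well, produced as in \cite{Lu} by rescaling the reservoir hamiltonians. Let $a_j(s)>0$, $v_j(s)\in\R$ and $V(s)=V(s)^*\in\cB_1$ be continuous in $s\in[0,1]$, and put
\[
H_0^s=H_{\cS}\oplus\bigoplus_{j=1}^N\big(a_j(s)H_j+v_j(s)\big),\qquad H^s=H_0^s+V(s).
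\]
The system evolves with the hamiltonian $H^{\eta t}$. Its propagator is defined as in Section 2, with $tH_j$ replaced in $U_0(t)$ by $\alpha_j(t)H_j$, where $\alpha_j(t)=\int_0^ta_j(\eta t')dt'$. Let $\cI^{LB}_k(s)$ be the right hand side of (\ref{static}) for the pair $(H_0^s,H^s)$ and the distributions $f_j\big((E-v_j(s))/a_j(s)\big)$.

\begin{corollary}\label{adia}
If $F-F_0$ is compact, then for every $s\in[0,1]$
\[
\lim_{\eta\to0}\ \eta\int_0^{s/\eta}\cI_k(t)\,dt=\int_0^s\cI_k^{LB}(u)\,du .
\]
\end{corollary}

In particular, suppose that $a_j(0)=1$ and $v_j(0)=0$, and start from the equilibrium state of the coupled hamiltonian $H^0$ at $(\beta,\mu)$. Then the mean current at the stage $s$ is the full nonlinear Landauer-B\"uttiker current with
\[
\beta_j=\beta/a_j(s),\qquad\mu_j=a_j(s)\mu+v_j(s).
\]
Eigenvalues may cross or enter the continuum, and singular continuous spectrum may be present.

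\begin{proof}
Extend the parameters as constants for $s>1$. Replace $\chi_I$ by the projection which multiplies by $1_{\alpha_j(I)}(x)$ on $P_{ac}\cH_j$. Disjoint intervals still give orthogonal projections. Let $Q_L(u,\eta)$ and $d_L(u,\eta)$ be defined as before, with these projections and $q=\Pi_k$, for the hamiltonian $t\mapsto H^{u+\eta t}$. They are jointly continuous on $[0,1]^2$.

Apply Lemma \ref{add} to the intervals $[iL,(i+1)L]$ contained in $[0,s/\eta]$. After conjugation by $U_0(iL)$, the $i$th interval contributes $Q_L(\eta iL,\eta)$ to the transport and $d_L(\eta iL,\eta)$ to the error. The leftover interval and $F-F_0$ contribute $o(1/\eta)$. Passing to the limit in the Riemann sums,
\[
\limsup_{\eta\to0}\Big|\eta\int_0^{s/\eta}\cI_k(t)\,dt-\int_0^s\frac{Q_L(u,0)}L\,du\Big|
\le8\int_0^s\frac{d_L(u,0)}{L}\,du .
\]
For $\eta=0$ we have the static pair $(H_0^u,H^u)$, and our projections satisfy (\ref{win}) for $H_0^u$. By (\ref{dL}) and (\ref{QL}), $d_L(u,0)/L\to0$ and $Q_L(u,0)/L\to\cI_k^{LB}(u)$ as $L\to\infty$. Both ratios are uniformly bounded, which ends the proof.
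\end{proof}

\medskip
v. \emph{The trace class condition.} One would like to have Theorem \ref{main} under the resolvent condition of \cite{AJPP,CNWZ}, or for couplings in a larger Schatten class. Both statements are false.

Let $h$ be the adjacency operator on $\ell^2(\mathbb Z)$. Let $\cH_1$ and $\cH_2$ correspond to the sites $n<0$ and $n\ge0$, with no sample, and let $H_1=\Pi_1h\Pi_1$. For $H_2=\Pi_2h\Pi_2$ the static chain $h$ is reflectionless, so its mean current is
\begin{equation}\label{chain}
\frac1{2\pi}\int_{-2}^2\big(f_1(E)-f_2(E)\big)\,dE .
\end{equation}

Take instead for $H_2$ the multiplication by $n$, and put $A=0\oplus H_2$ and
\[
V(t)=e^{-itA}(h-H_1)e^{itA}.
\]
This coupling is bounded, smooth and periodic, and $[V(t),\Pi_1]$ has rank two. Up to rank two, $V(t)$ equals $\Pi_2V(t)\Pi_2$. The operators $(H_0+i)^{-1}\Pi_2$ and $(H(t)+i)^{-1}\Pi_2$ are Hilbert-Schmidt, so the resolvents of $H(t)$ and $H_0$ differ by a trace class operator. One checks that $U(t,0)=e^{-itA}e^{-ith}$. Hence $\cI_1(t)$ and $\Omega_\pm\Pi_1$ are those of the static chain.

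Give both reservoirs the same Fermi-Dirac distribution $f$. Since $f(H_2)$ is compact, (\ref{chain}) shows that the mean current is $(2\pi)^{-1}\int_{-2}^2f>0$. But $H_2$ has no absolutely continuous spectrum and $S=0$, so $M_{12}=0$, $M_{11}$ is carried by the diagonal, and (\ref{LB}) gives zero. The driving carries the electrons off to infinite energy.

Next let $p>1$. By the Weyl-von Neumann-Kuroda theorem \cite[Section X.2]{K}, there is a self-adjoint $H_2$ with pure point spectrum such that $\Pi_2h\Pi_2-H_2$ is in the Schatten class $\cB_p$. Then $V=h-H_0\in\cB_p$ is static. For $f_1=0$ and $f_2=1$ the mean current is $-2/\pi$ by (\ref{chain}), while (\ref{LB}) again gives zero.

\bigskip
We turn to the entropy production. Let
\[
x_j(E)=\beta_j(E-\mu_j),\qquad f_j(E)=\big(1+e^{x_j(E)}\big)^{-1},\qquad0<\beta_j<\infty,
\]
and let $\bar\cI_k$ and $\bar\Phi_k$ be the mean particle and energy currents (\ref{LB}) of an ensemble. The entropy production is
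\[
\sigma=-\sum_{k=1}^N\beta_k\big(\bar\Phi_k-\mu_k\bar\cI_k\big).
\]
We write $D(p\|p')=p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'}$, which is positive unless $p=p'$.

\begin{corollary}\label{ent}
For every ensemble,
\begin{equation}\label{sig}
\sigma=\sum_{j,k=1}^N\iint D\big(f_j(E)\,\|\,f_k(E')\big)\,dM_{kj}(E',E)\ \ge0 .
\end{equation}
One has $\sigma=0$ if and only if, almost surely, $T_{kj}=0$ whenever $\beta_j\ne\beta_k$, and
\begin{equation}\label{phase}
T_{kj}(\theta_a\xi)=\exp\Big(-i\int_0^a\big(\mu_k+v_k(t)-\mu_j-v_j(t)\big)dt\Big)\,T_{kj}(\xi),\qquad a\in\R,
\end{equation}
whenever $\beta_j=\beta_k$.
\end{corollary}

Thus no driving makes the scattering between two different temperatures reversible. At equal temperatures, reversibility requires the driving to compensate the difference of the chemical potentials exactly, as the constant bias $v_j=-\mu_j$ does. Suppose that $v=0$ and that $\PP$ is a point mass or is weakly mixing. Then (\ref{phase}) with $\mu_j\ne\mu_k$ forces $T_{kj}=0$. So $\sigma>0$ as soon as $(\beta_j,\mu_j)\ne(\beta_k,\mu_k)$ and $T_{kj}\ne0$ with positive probability. For a point mass this is the criterion of \cite{N}.

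\begin{proof}
The identity (\ref{sig}) comes from the concavity argument of \cite{N}; see \cite{Br} for periodic driving. By (\ref{LB}),
\[
\sigma=\sum_{j,k}\iint x_k(E')\big(f_j(E)-f_k(E')\big)\,dM_{kj}(E',E).
\]
Let $\gamma(p)=-p\log p-(1-p)\log(1-p)$. Then $\gamma'(f_k(E'))=x_k(E')$, and
\[
\gamma'(p')(p-p')=D(p\|p')+\gamma(p)-\gamma(p').
\]
The terms containing $\gamma$ cancel by (\ref{sum}), which proves (\ref{sig}).

It follows that $\sigma=0$ if and only if each $M_{kj}$ is carried by the line $x_k(E')=x_j(E)$. By (\ref{M}), $M_{kj}(\Delta'\times\Delta)=0$ if and only if $1_{\Delta'}(H_k)T_{kj}1_\Delta(H_j)=0$ almost surely. Apply this to $\Delta'=\{x_k<r\}$ and $\Delta=\{x_j\ge r\}$, and to their complements, for all rational $r$. We find that $\sigma=0$ if and only if, almost surely, each $T_{kj}$ intertwines $x_j(H_j)$ with $x_k(H_k)$. By (\ref{covT}) this intertwining is equivalent to
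\begin{equation}\label{dil}
T_{kj}(\theta_a\xi)=e^{-i(\varphi_k(a)-\varphi_j(a))}\,e^{-ia(\mu_k-\lambda\mu_j)}\,T_{kj}(\xi)\,e^{ia(1-\lambda)H_j},\qquad a\in\R,
\end{equation}
where $\lambda=\beta_j/\beta_k$.

For $\lambda=1$ this is (\ref{phase}). For $\lambda\ne1$ the right hand side of (\ref{dil}) tends weakly to zero as $a\to\infty$, by the Riemann-Lebesgue lemma. On the other hand $\E|\langle\psi',T_{kj}(\theta_a\xi)\psi\rangle|$ does not depend on $a$. By dominated convergence it vanishes for all $\psi$ and $\psi'$. So for $\lambda\ne1$, (\ref{dil}) holds almost surely exactly when $T_{kj}=0$ almost surely.
\end{proof}

\end{document}
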